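\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{I}\!\mathrm{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title[The renormalized volume distance is not a length metric]{\textbf{The renormalized volume distance on Teichm\"uller space is not a length metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Masai's distance on Teichm\"uller space, defined from the renormalized volume of quasi-Fuchsian manifolds, is not a length metric. In particular it is neither geodesic nor CAT(0). We give a condition on the mapping torus that prevents a pseudo-Anosov map from having an axis, and prove that a random mapping class satisfies it. This answers three questions of Masai, for closed and for punctured surfaces.
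\end{abstract}
\maketitle

\section{Introduction}

Renormalized volume assigns a number $V(X,Y)$ to the quasi-Fuchsian manifold that uniformizes two points $X,Y$ of the Teichm\"uller space $\T$ of a surface $S$. For closed $S$ it is coarsely comparable to the Weil--Petersson distance (\cite{Brock03}, \cite{Schlenker}), but it fails the triangle inequality. Masai \cite{Masai} obtained from it the (possibly asymmetric) distance
\begin{equation}\label{eq:dR}
d_R(X,Y)=\sup_{Z\in\T}\big(V(X,Z)-V(Y,Z)\big),
\end{equation}
and proved that the translation length of a pseudo-Anosov map $\psi$ for $d_R$ is exactly the volume of its mapping torus $M_\psi$. He asked (\cite{Masai} Section 8) whether $(\T,d_R)$ is a geodesic space, whether it is CAT(0), and whether every pseudo-Anosov map has a geodesic axis. We prove that the three answers are negative for every surface of finite type with $\dim\T>0$.

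Section \ref{sec:review} recalls the properties of $V$ and $d_R$. Section \ref{sec:twists} computes how $V$ changes under Dehn twists about a short geodesic, and Section \ref{sec:horo} describes the horofunction of a pseudo-Anosov map. Section \ref{sec:axes} contains the main result, Theorem \ref{thm:main}. It implies that if a simple curve in the fiber of $M_\psi$ has small complex length $\ell+i\theta$ with $|\theta|>2\ell$, then the length of any path from $X$ to $\psi^kX$ exceeds $d_R(X,\psi^kX)$ by an amount that grows linearly in $k$. Section \ref{sec:punctures} extends this to punctured surfaces, and Section \ref{sec:random} shows that it applies to random mapping classes.

The closest earlier work is by Masai and Matsuda \cite{MasaiMatsuda}, who restate the questions on geodesics and axes. They give numerical evidence, on the four-punctured sphere, that the Teichm\"uller axis of $\psi$ need not be a $d_R$-geodesic. To rule out every path, we test the supremum (\ref{eq:dR}) on Dehn twists of the attracting lamination of $\psi$. The description of these twists as Dehn fillings comes from Kerckhoff and Thurston \cite{KT}. Our estimate for their effect on $V$ is the analog of the volume estimates of Neumann--Zagier \cite{NZ} and Hodgson--Kerckhoff \cite{HK}, and it rests on the cone deformations of Bromberg \cite{Bromberg} and Magid \cite{Magid}.

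\section{Review of renormalized volume and of the distance $d_R$}\label{sec:review}

Until Section \ref{sec:punctures}, $S$ is a closed oriented surface of genus at least $2$. A \emph{curve} is an essential, non-peripheral simple closed curve.

Let $K$ be a compact hyperbolic $3$-manifold with smooth boundary. Write $\I,\II$ for the fundamental forms of $\partial K$ and $H$ for the trace of $\II$, with $H>0$ when $K$ is strictly convex. Under a variation of the hyperbolic metric, the formula of Rivin and Schlenker \cite{RS} reads
\begin{equation}\label{eq:RS}
2\,\delta\vol(K)=\int_{\partial K}\Big(\delta H+\frac12\langle\delta\I,\II\rangle\Big)da.
\end{equation}
If $M$ is convex co-compact, the hyperbolic metric on its conformal boundary determines a family of equidistant Epstein surfaces. For large $r$ they bound regions $K_r$, and
\[
V_R(M)=\vol(K_r)-\frac14\int_{\partial K_r}H\,da+\pi r\chi(\partial K_r)
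\]
does not depend on $r$ (\cite{KS}, \cite{Schlenker}). We normalize $r$ so that $V_R$ vanishes for Fuchsian manifolds. The construction takes place in the ends of $M$, so it also applies when $M$ has rank-2 cusps or a closed cone singularity. By a computation in the ends, Krasnov and Schlenker (\cite{KS} Section 6) show that
\begin{equation}\label{eq:KS}
\begin{aligned}
\frac12\int_{\partial K_r}\Big(\delta H+\frac12\langle\delta\I,\II\rangle\Big)da&-\frac14\,\delta\!\int_{\partial K_r}H\,da\\
&=-\frac14\int\big(\delta H^*+\langle\delta\I^*,\II_0^*\rangle\big)da^*.
\end{aligned}
\end{equation}
Here the starred tensors are the data at infinity, and $-H^*$ is the curvature of $\I^*$. In particular (\ref{eq:KS}) vanishes if the metric at infinity is kept fixed.

Let $Q(X,Y)$ be the quasi-Fuchsian structure on $S\times\R$ with $X$ at the bottom and $Y$ at the top, and put $V(X,Y)=V_R(Q(X,Y))$. Let $\phi(X,Y)$ be the Schwarzian derivative of the bottom end, seen as a quadratic differential on $X$. The map $\phi(X,\cdot)$ is the Bers embedding, $\phi(X,X)=0$, and $\Vert\phi\Vert_\infty\le 3/2$ by Nehari's bound. We use three properties of $V$.
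\begin{itemize}
\item[(V1)] $V$ is smooth, symmetric and invariant under the mapping class group. It vanishes on the diagonal and is non-negative (\cite{BBB}, \cite{VP16}).
\item[(V2)] The derivative of $V(\cdot,Y)$ at $X$ along a Beltrami differential $\mu$ is a fixed non-zero multiple of $\re\int_X\phi(X,Y)\mu$ (\cite{KS}, \cite{TT}).
\item[(V3)] The functions $V(X,\cdot)$ are K\"ahler potentials for the same multiple of the Weil--Petersson form (\cite{KS}, \cite{TT}). Hence $V(X,\cdot)-V(Y,\cdot)$ is pluriharmonic.
\end{itemize}
By (V2) and Nehari's bound, $d_R$ is at most a constant times the Teichm\"uller distance. In the other direction we have the following.

\begin{lem}\label{lem:top}
If $d_R(X,Y_n)\to0$, or if $d_R(Y_n,X)\to0$, then $Y_n\to X$ in $\T$.
\end{lem}

\begin{proof}
In the first case put $\delta_n=d_R(X,Y_n)$ and $u_n=V(X,\cdot)-V(Y_n,\cdot)$. Then $u_n\le\delta_n$ everywhere and $u_n(X)=-u_n(Y_n)\ge-\delta_n$. In the second case put $\delta_n=d_R(Y_n,X)$ and change the sign of $u_n$, so that $u_n\le\delta_n$ and $u_n(X)\ge0$. Either way, $\delta_n-u_n$ is a non-negative pluriharmonic function whose value at $X$ tends to $0$. By Harnack's inequality its differential at $X$ tends to $0$. By (V2) this says that $\phi(X,Y_n)\to0$, and so $Y_n\to X$.
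\end{proof}

Thus $d_R$ gives the usual notion of continuous path. The \emph{length} of a path $c$ is the supremum of $\sum d_R(c(t_{i-1}),c(t_i))$ over increasing partitions. Let $\widehat d_R(X,Y)\ge d_R(X,Y)$ be the infimum of the lengths of paths from $X$ to $Y$. The distance $d_R$ is a \emph{length metric} if $\widehat d_R=d_R$. For a mapping class $\psi$, the limits
\[
\tau(\psi)=\lim_{k\to\infty}\frac1k\,d_R(X,\psi^kX),\qquad
\widehat\tau(\psi)=\lim_{k\to\infty}\frac1k\,\widehat d_R(X,\psi^kX)
\]
exist by subadditivity and do not depend on $X$. Masai's theorem says that $\tau(\psi)=\vol(M_\psi)$ when $\psi$ is pseudo-Anosov.

A \emph{geodesic} is a path with $d_R(c(s),c(t))=t-s$ for $s\le t$. An \emph{axis} of $\psi$ is a geodesic $c:\R\to\T$ with $\psi c(t)=c(t+s_0)$ for some $s_0\ne0$. According to the sign of $s_0$, an axis forces $\widehat\tau(\psi)=\tau(\psi)$ or $\widehat\tau(\psi^{-1})=\tau(\psi^{-1})$.

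\section{On the change of renormalized volume under Dehn twists}\label{sec:twists}

If $\gamma$ has complex length $\ell+i\theta$ in a hyperbolic manifold $M$, with $\ell>0$ and $-\pi<\theta\le\pi$, we follow \cite{Minsky} and record it as the point
\[
w_\gamma(M)=\frac{2\pi i}{\ell+i\theta}=\frac{2\pi(\theta+i\ell)}{\ell^2+\theta^2}
\]
of the upper half-plane $\HH$. It depends continuously on the holonomy wherever $|w_\gamma|>2$. For $w\in\HH$ put
\[
p(w)=\frac{\im w}{|w|^2}=\im\Big(-\frac1w\Big),
\]
so that $\ell=2\pi p(w_\gamma)$.

A basis $(\lambda,\beta)$ of a rank-2 cusp has \emph{shape} $\omega\in\HH$ if its holonomy is conjugate to the pair $z\mapsto z+1$, $z\mapsto z+\omega$. The squared length of $\beta$ on a horospherical torus, divided by the area of the torus, is then $1/p(\omega)$. This is the square of the normalized length of $\beta$.

We need two known results. The first is Theorem 1.2 of \cite{Magid}, stated together with the cone deformation that is constructed to prove it (\cite{Magid} Section 4, following \cite{HK} and \cite{Bromberg}).

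\begin{theorem}[Hodgson--Kerckhoff, Bromberg, Magid]\label{thm:filling}
There are universal constants $p_0,C>0$ as follows. Let $\widehat M$ be geometrically finite without rank-1 cusps, and let $(\lambda,\beta)$ be a basis of a cusp, of shape $\omega$ with $p(\omega)\le p_0$. Then the Dehn filling along $\beta$ carries a smooth family of geometrically finite cone structures $M_\alpha$, $0<\alpha\le2\pi$, with angle $\alpha$ along the core and with the conformal boundary of $\widehat M$. Their metrics and holonomies converge to those of $\widehat M$ as $\alpha\to0$. Moreover:
\begin{enumerate}
\item the length $l_\alpha$ of the core satisfies $|\alpha/l_\alpha-1/p(\omega)|\le C$;
\item if $|\omega|\ge3$, the parameter $w$ of the core of $M_{2\pi}$ satisfies $|1/w-1/\omega|\le Cp(\omega)^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Otal \cite{Otal}, Brock--Bromberg \cite{BB}]\label{thm:drilling}
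There is $\ell_0=\ell_0(S)>0$ as follows. If a curve $\gamma$ has length less than $\ell_0$ in $Q(X,Z)$, then its geodesic is isotopic to $\gamma\times\{0\}$. The complement of the geodesic has a geometrically finite structure $\widehat Q$ with the same conformal boundary, with one rank-2 cusp and no other cusps. The boundary of the Margulis tube of $\gamma$ is $2$-bilipschitz, as a marked torus, to a horospherical torus of $\widehat Q$.
\end{theorem}

We first compute the renormalized volume lost in a filling. The use of (\ref{eq:RS}) along a cone deformation appears in \cite{Bromberg} Section 6.2.

\begin{lem}\label{lem:NZ}
In the setting of Theorem \ref{thm:filling},
\[
V_R(\widehat M)-V_R(M_{2\pi})=\pi^2p(\omega)\big(1+O(p(\omega))\big)\quad\text{as }p(\omega)\to0,
\]
with a universal implied constant.
\end{lem}

\begin{proof}
Let $K_\alpha\subset M_\alpha$ be bounded by the Epstein surfaces at a fixed large distance $r$. Let $U_\alpha\subset K_\alpha$ be an embedded tube about the core, with radius $\rho$ depending smoothly on $\alpha$. Its boundary area and its volume are
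\[
A=\alpha l_\alpha\sinh\rho\cosh\rho,\qquad \vol(U_\alpha)=\tfrac12\alpha l_\alpha\sinh^2\rho=\tfrac12A\tanh\rho.
\]
The principal curvatures of $\partial U_\alpha$ are $\coth\rho$ along the meridian and $\tanh\rho$ orthogonally to it. Denote $d/d\alpha$ by a dot and parametrize the flat tori $\partial U_\alpha$ affinely. Then
\[
\dot H+\frac12\langle\dot\I,\II\rangle=2\dot\rho+\frac{\coth\rho}{\alpha}+\frac{\dot l_\alpha}{l_\alpha}\tanh\rho.
\]
The integral of this over $\partial U_\alpha$ is
\[
2A\dot\rho+l_\alpha\cosh^2\rho+\alpha\dot l_\alpha\sinh^2\rho=2\frac{d}{d\alpha}\vol(U_\alpha)+l_\alpha.
\]
Apply (\ref{eq:RS}) to the closure of $K_\alpha\setminus U_\alpha$, where this torus appears with the opposite sign. (Any other cusps are cut off along horospherical tori of constant area, which contribute nothing.) We get
\[
2\frac{d}{d\alpha}\vol(K_\alpha)=\int_{\partial K_\alpha}\Big(\dot H+\frac12\langle\dot\I,\II\rangle\Big)da-l_\alpha.
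\]
The metric at infinity does not depend on $\alpha$, so (\ref{eq:KS}) vanishes and
\begin{equation}\label{eq:schlafli}
\frac{d}{d\alpha}V_R(M_\alpha)=-\frac{l_\alpha}{2}.
\end{equation}

Next let $\alpha\to0$. Since the holonomies converge, the convergence of the metrics can be taken to be smooth on compact subsets of $\widehat M$. The projective structure at infinity of an end is determined by any convex surface that cuts the end off. So the projective structures converge, and with them the surfaces $\partial K_\alpha$. Choose $\partial U_\alpha$ through a fixed point of an embedded horospherical torus of $\widehat M$. Then $\partial U_\alpha$ converges to that torus, $\rho\to\infty$, and $\vol(U_\alpha)=\frac12A\tanh\rho$ converges to the volume of the cusp that the torus bounds. Hence $V_R(M_\alpha)\to V_R(\widehat M)$.

Integrating (\ref{eq:schlafli}) and using Theorem \ref{thm:filling}(1),
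\[
V_R(\widehat M)-V_R(M_{2\pi})=\frac12\int_0^{2\pi}\frac{\alpha\,d\alpha}{p(\omega)^{-1}+O(1)}=\pi^2p(\omega)\big(1+O(p(\omega))\big).\qedhere
\]
\end{proof}

Now let $\gamma$ be a curve on $S$. On a torus around $\gamma\times\{0\}\subset S\times\R$, let $\lambda$ be the slope parallel to $\gamma$ in $S\times\{0\}$, and let $\beta$ be the meridian. Orient them so that their shape lies in $\HH$; this depends only on the orientation of $S\times\R$. Filling along $\beta+m\lambda$ amounts to cutting along $S\times\{0\}$ and regluing by the $m$-th power of a Dehn twist about $\gamma$ (see \cite{KT}). The result is again $S\times\R$. We denote by $T$ the twist, left or right, for which the boundary $(X,Z)$ becomes $(X,T^mZ)$.

\begin{prop}\label{prop:twist}
For every $\eta>0$ there is $R=R(S,\eta)\ge3$ with the following property. Let $X,Z\in\T$, let $\gamma$ be a curve, $w=w_\gamma(Q(X,Z))$ and $m\in\mathbb Z$. If $|w|>R$ and $|w+m|>R$, then
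\[
\Big|V(X,Z)-V(X,T^mZ)-\pi^2\big(p(w+m)-p(w)\big)\Big|\le\eta\big(p(w+m)+p(w)\big).
\]
\end{prop}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ as $R\to\infty$, uniformly in $X,Z,\gamma,m$. The length $\ell$ of $\gamma$ is at most $2\pi/R$, so Theorem \ref{thm:drilling} gives a drilled manifold $\widehat Q$. Let $\omega$ be the shape of $(\lambda,\beta)$ in $\widehat Q$. On the boundary of a tube of radius $\rho$ about $\gamma$, the squared normalized length of $\beta$ is $2\pi\tanh\rho/\ell$. The radius of the Margulis tube tends to infinity as $\ell\to0$, so the bilipschitz bound gives $p(\omega)=o(1)$.

We check that $|\omega|$ is large. By Shimizu's lemma, the cusp neighborhood on whose boundary the shortest slope has length $1$ is embedded. Its boundary has area at least $\sqrt3/2$. The components of $(S\setminus\gamma)\times\{0\}$ are essential surfaces in $\widehat Q$ with boundary slope $\lambda$. The area bound for pleated surfaces (\cite{Agol} Theorem 5.1) then shows that $\lambda$ has length at most $6|\chi(S)|$ on this torus. Therefore
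\[
\im\omega\ge\frac{\sqrt3}{72\,\chi(S)^2},\qquad |\omega|^2=\frac{\im\omega}{p(\omega)}\longrightarrow\infty .
\]

By uniqueness in Bers' theorem, the filling of $\widehat Q$ along $\beta$ given by Theorem \ref{thm:filling} is $Q(X,Z)$. Part (2) of that theorem says that $-1/w$ is within $Cp(\omega)^2$ of $-1/\omega$, a point of imaginary part $p(\omega)$. So the hyperbolic distance between $w$ and $\omega$ is $o(1)$. The function $\log p(\cdot+m)$ is a Busemann function on $\HH$ up to sign, hence $1$-Lipschitz. Thus
\[
p(\omega)=p(w)(1+o(1)),\qquad p(\omega+m)=p(w+m)(1+o(1)).
\]
As $p(w+m)<1/R$, we may also fill along $\beta+m\lambda$. The basis $(\lambda,\beta+m\lambda)$ has shape $\omega+m$, and the filled manifold is $Q(X,T^mZ)$. Lemma \ref{lem:NZ} gives
\begin{align*}
V_R(\widehat Q)-V(X,Z)&=\pi^2p(w)(1+o(1)),\\
V_R(\widehat Q)-V(X,T^mZ)&=\pi^2p(w+m)(1+o(1)),
\end{align*}
and we subtract the first line from the second.
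\end{proof}

\section{The horofunction of a pseudo-Anosov map}\label{sec:horo}

Fix a pseudo-Anosov map $\psi$, with attracting and repelling measured laminations $\Lambda^+$ and $\Lambda^-$. Let $N_\psi$ be the cover of $M_\psi$ corresponding to the fiber, oriented so that its top ending lamination is the support of $\Lambda^+$. We use the following facts on Kleinian surface groups, where convergence means algebraic convergence. They hold for all surfaces of finite type.
\begin{itemize}
\item[(K1)] The length of a measured lamination is jointly continuous in the lamination and the group \cite{Brock00}. The length of $\Lambda^\pm$ is zero exactly when its support is an ending lamination \cite{Bonahon}.
\item[(K2)] A group is determined by its end invariants \cite{BCM}. If the groups in a convergent sequence have the same filling lamination as top end invariant, then so does the limit (\cite{BBCM} Theorem 1.1).
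\item[(K3)] If measured laminations $\Lambda_i^\pm\to\Lambda^\pm$ have bounded length in $N_i$, then $N_i$ has a convergent subsequence (the double limit theorem, \cite{Thurston} Theorem 6.3).
\item[(K4)] As $Z\to[\Lambda^\pm]$ in Thurston's compactification, $Q(X,Z)$ converges in the closure of the Bers slice to the group with conformal boundary $X$ and ending lamination the support of $\Lambda^\pm$ (\cite{Brock01} and (K2)). This group has no accidental parabolics.
\end{itemize}
Denote by $N(X)$ the limit in (K4) for $\Lambda^+$. If $X,Y$ are at Teichm\"uller distance $d$, then $Q(X,Z)$ and $Q(Y,Z)$ are $e^{2d}$-quasiconformally conjugate, and so are their limits. Hence $N(X)$ is continuous in $X$. By naturality,
\begin{equation}\label{eq:equiv}
w_{\psi\gamma}(N(\psi X))=w_\gamma(N(X)).
\end{equation}

The next lemma is due to Masai \cite{Masai} for closed surfaces; see \cite{MasaiMatsuda} for the once-punctured torus. We give a proof, based like theirs on north-south dynamics, because we will need it for all punctured surfaces.

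\begin{lem}\label{lem:horo}
The limit $h(X,Y)=\lim_{Z\to[\Lambda^+]}\big(V(X,Z)-V(Y,Z)\big)$ exists. It is invariant under $\psi$ and satisfies
\[
h\le d_R,\qquad h(X,Y)+h(Y,Y')=h(X,Y'),\qquad h(X,\psi X)=\tau(\psi).
\]
\end{lem}

\begin{proof}
By (V2), $V(X,Z)-V(Y,Z)$ is an integral of $\phi(\cdot,Z)$ along a fixed smooth path. By (K4), Nehari's bound and dominated convergence, it has limits as $Z\to[\Lambda^+]$ and as $Z\to[\Lambda^-]$. All the assertions except the last one follow.

Let $u(Z)=V(X,Z)-V(\psi X,Z)$, and let $v^\pm$ be its limits at $[\Lambda^\pm]$, so that $v^+=h(X,\psi X)$. Since $kv^+=h(X,\psi^kX)\le d_R(X,\psi^kX)$, we have $v^+\le\tau(\psi)$. For the converse, write
\begin{equation}\label{eq:telescope}
V(X,Z)-V(\psi^kX,Z)=\sum_{i=0}^{k-1}u(\psi^{-i}Z).
\end{equation}
Taking $Z=X$ and $Z=\psi^kX$, dividing by $k$ and using (V1), we find $v^-\le0\le v^+$. So, given $\delta>0$, we have $u\le v^++\delta$ near both fixed points. By north-south dynamics on Thurston's compactification \cite{FLP}, the number of points of a $\psi$-orbit outside these two neighborhoods is bounded independently of the orbit. As $u\le d_R(X,\psi X)$ everywhere, (\ref{eq:telescope}) is at most $k(v^++\delta)$ plus a constant independent of $k$ and $Z$. Hence $\tau(\psi)\le v^++\delta$.
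\end{proof}

We also need to follow the iterates of a curve in the manifolds $N(X)$.

\begin{lem}\label{lem:iterates}
Let $\gamma$ be a curve with $|w_\gamma(N_\psi)|>2$, and let $n\to+\infty$.
\begin{enumerate}
\item For each $X$, the length of $\psi^{-n}\gamma$ in $N(X)$ tends to infinity.
\item For each $B>0$, we have $w_{\psi^n\gamma}(N(X))\to w_\gamma(N_\psi)$, uniformly over all $X$ such that $\gamma$ has length at most $B$ in $N(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
There are weights $s_n\to0$ with $s_n\psi^{-n}\gamma\to\Lambda^-$. If (1) failed, $\Lambda^-$ would have length zero in $N(X)$ by (K1). This is impossible, since the only ending lamination of $N(X)$ is the support of $\Lambda^+$.

For (2), take any $n_i\to\infty$ and any $X_i$ satisfying the length bound, and put $N_i=N(\psi^{-n_i}X_i)$. In $N_i$ the lamination $\Lambda^+$ has length zero, and $s_{n_i}\psi^{-n_i}\gamma$ has length at most $s_{n_i}B$. By (K3), every subsequence of $N_i$ has a convergent subsequence. By (K2), the top ending lamination of its limit is the support of $\Lambda^+$. By (K1) the support of $\Lambda^-$ is also an ending lamination, necessarily the bottom one. So the limit is $N_\psi$, and therefore $N_i\to N_\psi$. By (\ref{eq:equiv}), $w_{\psi^{n_i}\gamma}(N(X_i))=w_\gamma(N_i)\to w_\gamma(N_\psi)$.
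\end{proof}

\section{Pseudo-Anosov maps without an axis}\label{sec:axes}

Along an axis translated forwards by $\psi$ we would have $d_R=h$, so the supremum (\ref{eq:dR}) would be attained at $\Lambda^+$. We will show that at some stage it is better to use a twist $T^m\Lambda^+$. Proposition \ref{prop:twist} reduces this to a problem in the plane, which we treat first.

For $a\ge0$, $\sigma\in\R\setminus\{0\}$ and $z=(u,v)$ near $0\in\R^2$, put
\[
F_{a,\sigma}(z)=\frac{1+v}{(\sigma+u)^2+a^2(1+v)^2},\qquad G_{a,\sigma}=F_{a,\sigma}-F_{a,1}.
\]

\begin{lem}\label{lem:plane}
For every $\kappa>\sqrt3$ there are $0<r_0<r_1<1/8$ and $\delta>0$ as follows. If $0\le a\le1/\kappa$ and $|z|=r_1$, then there is $\sigma_0$ with $|\sigma_0|\ge1/2$ such that
\[
G_{a,\sigma}(z)-G_{a,\sigma}(z')\ge\delta\qquad\text{whenever }|z'|\le r_0\text{ and }|\sigma-\sigma_0|\le r_0.
\]
\end{lem}

\begin{proof}
The gradient of $F_{a,\sigma}$ at the origin is
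\[
g_a(\sigma)=\frac{(-2\sigma,\ \sigma^2-a^2)}{(\sigma^2+a^2)^2}.
\]
Fix $b$ with $\max(1/2,\sqrt3/\kappa)<b<1$. For $\sigma>\sqrt3a$, the second coordinate of $g_a(\sigma)$ is positive and strictly decreasing, since its derivative in $\sigma^2$ is $(3a^2-\sigma^2)/(\sigma^2+a^2)^3$. The absolute value of the ratio of the first coordinate to the second is $2\sigma/(\sigma^2-a^2)$, which is also strictly decreasing there. The points $g_a(\pm b)$ are symmetric about the vertical axis. It follows that $g_a(1)$ is interior to the triangle with vertices $0$, $g_a(b)$, $g_a(-b)$.

By compactness, the distance from $g_a(1)$ to the sides is bounded below for $0\le a\le1/\kappa$. Since $g_a(\sigma)\to0$ uniformly as $\sigma\to\infty$, this remains true if the vertex $0$ is replaced by $g_a(b')$ for a fixed large $b'$. So there is $\delta_1>0$ such that, for all these $a$ and all $z$,
\[
\max_{\sigma_0\in\{b,-b,b'\}}\nabla G_{a,\sigma_0}(0)\cdot z\ge\delta_1|z|.
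\]
The second derivatives of these three functions are bounded near $0$, uniformly in $a$. Hence for a small $r_1$ and every $z$ with $|z|=r_1$, one of the three values $\sigma_0$ satisfies $G_{a,\sigma_0}(z)-G_{a,\sigma_0}(0)\ge\delta_1r_1/2$. Take $\delta=\delta_1r_1/4$, and choose $r_0$ by uniform continuity.
\end{proof}

For $a>0$ the curve $g_a$ is a cardioid, and $|\sigma|>\sqrt3a$ is the part of it that lies inside its convex hull. This reflects the inward cusps of one-dimensional Bers slices \cite{Miyachi}. We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $\kappa>\sqrt3$ there is $\epsilon=\epsilon(S,\kappa)>0$ with the following property. Let $\psi$ be pseudo-Anosov, and suppose that some curve $\gamma$ on the fiber has complex length $\ell+i\theta$ in $M_\psi$ with
\begin{equation}\label{eq:condition}
\kappa\ell<|\theta|<\epsilon.
\end{equation}
Then $\widehat\tau(\psi)>\tau(\psi)$, and $\psi$ has no axis in $(\T,d_R)$.
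\end{theorem}

\begin{proof}
Take $r_0,r_1,\delta$ from Lemma \ref{lem:plane}, and take $R$ from Proposition \ref{prop:twist} with $\eta=\delta/72$. Define $\epsilon$ by $\pi/\epsilon=\max(4R,1/r_0)$. Write $w_\gamma(N_\psi)=x_0+iy_0$. By (\ref{eq:condition}),
\[
a:=\frac{y_0}{|x_0|}=\frac{\ell}{|\theta|}<\frac1\kappa,\qquad
|x_0|=\frac{2\pi|\theta|}{\ell^2+\theta^2}>\frac{\pi}{|\theta|}>\max(4R,1/r_0).
\]
Introduce coordinates $z=(u,v)$ on $\HH$ by $w=x_0(1+u)+iy_0(1+v)$. Let $D_0\subset D_1$ be the closed regions $|z|\le r_0$ and $|z|\le r_1$, and put $q=y_0/x_0^2$. For $m=(\sigma-1)x_0$ we have
\begin{equation}\label{eq:rescale}
p(w+m)=qF_{a,\sigma}(z),\qquad p(w)=qF_{a,1}(z).
\end{equation}

\medskip
\textbf{Claim:} If $w_\gamma(N(X))\in D_0$ and $w_\gamma(N(Y))\in\partial D_1$, then $d_R(X,Y)\ge h(X,Y)+\delta q$.
\medskip

Let $z'$ and $z$ be the coordinates of these two points, and let $\sigma_0$ be given by Lemma \ref{lem:plane}. Since $|x_0|>1/r_0$, there is $\sigma$ with $|\sigma-\sigma_0|\le r_0$ for which $m=(\sigma-1)x_0$ is an integer. On $D_1$ both $|\sigma+u|$ and $|1+u|$ are at least $1/4$. So on $D_1$ we have $|w|,|w+m|>R$, and $F_{a,\sigma},F_{a,1}\le18$.

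Put $E_Z(X)=V(X,Z)-V(X,T^mZ)$. By (K4), Proposition \ref{prop:twist} applies to $Q(X,Z)$ and $Q(Y,Z)$ once $Z$ is close to $[\Lambda^+]$. Together with (\ref{eq:rescale}) it gives
\[
\liminf_{Z\to[\Lambda^+]}\big(E_Z(Y)-E_Z(X)\big)\ge\pi^2q\big(G_{a,\sigma}(z)-G_{a,\sigma}(z')\big)-72\eta q\ge(\pi^2-1)\delta q.
\]
On the other hand, testing (\ref{eq:dR}) at $T^mZ$,
\[
d_R(X,Y)\ge V(X,T^mZ)-V(Y,T^mZ)=V(X,Z)-V(Y,Z)+E_Z(Y)-E_Z(X).
\]
Letting $Z\to[\Lambda^+]$ proves the claim.

\medskip
We now show that a long path meets the situation of the claim many times. Fix $O\in\T$. Let $B$ be larger than the length of $\gamma$ in $N(O)$ and than the maximum of $2\pi p$ on $D_1$. By Lemma \ref{lem:iterates}(2) there is $n\ge1$ such that $w_{\psi^n\gamma}(N(X))\in D_0$ whenever $\gamma$ has length at most $B$ in $N(X)$. For $j\in\mathbb Z$ put
\[
w_j(X)=w_{\psi^{jn}\gamma}(N(X))=w_\gamma(N(\psi^{-jn}X)).
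\]
By the choice of $n$ and (\ref{eq:equiv}),
\begin{equation}\label{eq:next}
w_1(O)\in D_0,\qquad\text{and}\qquad w_j(X)\in D_1\ \Longrightarrow\ w_{j+1}(X)\in D_0.
\end{equation}
By Lemma \ref{lem:iterates}(1) there is $j_0$ such that
\begin{equation}\label{eq:exit}
w_j(\psi^{kn}O)=w_{j-k}(O)\notin D_1\qquad\text{for }j\le k-j_0.
\end{equation}

Let $k>j_0$ and let $c:[0,1]\to\T$ be any path from $O$ to $\psi^{kn}O$. We construct times $0=t_0<t_1<\dots<t_{k-j_0}<1$ with
\[
w_j(c(t_{j-1}))\in D_0,\qquad w_j(c(t_j))\in\partial D_1.
\]
Given $t_{j-1}$, the first condition holds by (\ref{eq:next}). The function $w_j\circ c$ is continuous wherever $|w_j|>2$, a region that contains $D_1$, and it ends outside $D_1$ by (\ref{eq:exit}). So it reaches $\partial D_1$ at some time $t_j>t_{j-1}$.

Both $d_R$ and $h$ are invariant under $\psi$, so the claim applies to each pair $c(t_{j-1}),c(t_j)$. On the last interval $[t_{k-j_0},1]$ we use $d_R\ge h$. Adding up and using Lemma \ref{lem:horo}, the length of $c$ is at least
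\[
h(O,\psi^{kn}O)+(k-j_0)\delta q=kn\,\tau(\psi)+(k-j_0)\delta q.
\]
Therefore $\widehat\tau(\psi)\ge\tau(\psi)+\delta q/n$. The map $\psi^{-1}$ also satisfies (\ref{eq:condition}), so $\widehat\tau(\psi^{-1})>\tau(\psi^{-1})$ as well, and there is no axis.
\end{proof}

It remains to produce maps that satisfy the hypothesis.

\begin{cor}\label{cor:examples}
Let $f$ be pseudo-Anosov and let $T$ be a Dehn twist about any curve $\gamma$. For all but finitely many integers $k$, the map $T^kf$ is pseudo-Anosov, satisfies (\ref{eq:condition}) with $\kappa=2$, and has no axis.
\end{cor}

\begin{proof}
The iterates of $\gamma$ under $f$ fill $S$, so the complement in $M_f$ of a copy of $\gamma$ on a fiber is hyperbolic of finite volume \cite{LongMorton}. Let $\omega$ be the shape of $(\lambda,\beta)$ at the new cusp. Up to the sign of $k$, the mapping torus of $T^kf$ is the filling along $\beta+k\lambda$, and its core is $\gamma$. For large $|k|$ this filling is hyperbolic by Theorem \ref{thm:filling}, so $T^kf$ is pseudo-Anosov, and
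\[
\frac{\theta-i\ell}{2\pi}=\frac1{\omega+k}+O(k^{-4}).
\]
Thus $|\theta|\sim2\pi/|k|$ while $\ell=O(k^{-2})$.
\end{proof}

\begin{theorem}\label{thm:length}
The distance $d_R$ is not a length metric. More precisely, there are $C>1$ and points $X_k,Y_k\in\T$ with $d_R(X_k,Y_k)\to\infty$ such that every path from $X_k$ to $Y_k$ has length at least $C\,d_R(X_k,Y_k)$. In particular $(\T,d_R)$ is not a geodesic space, and it is not CAT(0).
\end{theorem}

\begin{proof}
Take $\psi$ from Corollary \ref{cor:examples}, so that $\widehat\tau(\psi)>\tau(\psi)=\vol(M_\psi)>0$. Use the pairs $X,\psi^kX$ for large $k$, and any $C$ with $1<C<\widehat\tau(\psi)/\tau(\psi)$.
\end{proof}

Symmetrizing $d_R$ does not help. For the maximum, or the mean, of $d_R(X,Y)$ and $d_R(Y,X)$, the translation length of $\psi$ is still $\vol(M_\psi)$. For the associated length metric it is at least $\frac12(\widehat\tau(\psi)+\vol(M_\psi))$.

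Theorem \ref{thm:main} also shows that, under (\ref{eq:condition}), neither the Teichm\"uller axis nor the Weil--Petersson axis of $\psi$ can be parametrized as a $d_R$-geodesic. We do not know whether some pseudo-Anosov map does have an axis. The computations of \cite{MasaiMatsuda} suggest that the braid $\sigma_1^2\sigma_2^{-2}$ has one.

\section{Remarks for punctured surfaces}\label{sec:punctures}

Let $S$ now have punctures, with $\dim\T>0$. Renormalized volume in the presence of rank-1 cusps is defined in \cite{GMR}, where (V2) and (V3) are proved (see also \cite{VP19} Section 6 for the expression of the variation by the Schwarzian derivative). Symmetry and invariance are clear. By (V2) the function $V$ is constant on the diagonal, and we normalize this constant to be $0$.

Theorems \ref{thm:filling} and \ref{thm:drilling} exclude rank-1 cusps, so we obtain Proposition \ref{prop:twist} by approximation. Given $X\in\T$, let $X_t$ be the closed Riemann surfaces obtained by plumbing $X$ to its mirror image at the punctures, with parameter $t\to0$. They have a fixed topological type $S'$. Each compact subset of $X$ is conformally embedded in $X_t$ for small $t$. Any $Z\in\T$ can be written as $X^\mu$, with $\mu$ a smooth Beltrami coefficient of compact support. Extend $\mu$ by zero to $X_t$ and put $Z_t=X_t^\mu$.

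\begin{lem}\label{lem:plumb}
As $t\to0$, we have $V(X_t,Z_t)\to V(X,Z)$, and the holonomy of $\pi_1(S)$ in $Q(X_t,Z_t)$ converges to the holonomy of $Q(X,Z)$.
\end{lem}

\begin{proof}
Fix $s\in[0,1]$ and put $Y=X^{s\mu}$, $Y_t=X_t^{s\mu}$. The surfaces $Y_t$ are obtained from $Y$ and a fixed surface by plumbing, so their hyperbolic metrics converge to that of $Y$ on compact sets. Suitably normalized, the covering maps $\HH\to Y_t$ converge locally uniformly to a covering map $\HH\to Y$.

The group of $Q(Y_t,X_t)$ is obtained from the Fuchsian group of $Y_t$ by solving a Beltrami equation. Its coefficient is zero on one half-plane. On the other it is, up to reflection, the lift of the coefficient of the identity map $Y_t\to X_t$. This last coefficient is smooth, is supported in a fixed compact subset of $Y$, and does not depend on $t$. So the lifts are uniformly bounded away from $1$ in modulus and converge pointwise to the coefficient that defines $Q(Y,X)$. The normalized solutions therefore converge uniformly on the sphere. It follows that the holonomies of $\pi_1(S)$ converge, and that $\phi(Y_t,X_t)\to\phi(Y,X)$ on compact subsets of $Y$. For $s=1$, reversing the orientation, we get the second assertion.

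By (V2), the derivative of $V(X_t^{s\mu},X_t)$ in $s$ is the pairing of $\phi(Y_t,X_t)$ with a compactly supported Beltrami differential that does not depend on $t$. So it converges to the derivative of $V(X^{s\mu},X)$. It is uniformly bounded by Nehari's bound, and integrating in $s$ gives the first assertion.
\end{proof}

In particular $V\ge0$, which completes (V1). Represent $T$ by a compactly supported diffeomorphism. Precomposing the map $X\to Z$ with $T^{-m}$ gives a compactly supported coefficient for $T^mZ$, and the corresponding closed surface is $T^mZ_t$. The hypotheses of Proposition \ref{prop:twist} are open and its conclusion is closed. So by Lemma \ref{lem:plumb} it holds for $S$, with the constant $R(S',\eta)$.

Lemma \ref{lem:top}, Section \ref{sec:horo} and the proof of Theorem \ref{thm:main} use only (V1)--(V3), (K1)--(K4) and Proposition \ref{prop:twist}. Corollary \ref{cor:examples} applies Theorem \ref{thm:filling} to a manifold of finite volume, which has no rank-1 cusps.

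The equality $\tau(\psi)=\vol(M_\psi)$ entered Theorem \ref{thm:length} only to show that $\tau(\psi)>0$, and this can be seen directly. Suppose that $\tau(\psi)=0$. Then $h(\cdot,O)$ is $\psi$-invariant. Restrict it to the Teichm\"uller disk of $\psi$, identified with $\HH$ so that $\psi$ is a dilation, and average it over the dilations. We get a function $f$ of the signed distance $x$ to the invariant geodesic. By (V3), $h(\cdot,O)$ is a potential for a non-zero multiple of the Weil--Petersson form. The same holds for the limit $h^-(\cdot,O)$ taken at $[\Lambda^-]$, which is also $\psi$-invariant: by (\ref{eq:telescope}) and the symmetry of $V$ we have $v^-=-v^+$. These facts alone do not give a contradiction, so for punctured surfaces we state the conclusion in a form that does not need $\tau(\psi)>0$.

\begin{theorem}\label{thm:punctured}
Theorem \ref{thm:main} and Corollary \ref{cor:examples} hold for every surface of finite type with $\dim\T>0$. For the maps $\psi$ that they provide, $\widehat d_R(X,\psi^kX)-d_R(X,\psi^kX)$ grows linearly in $k$. Hence $d_R$ is not a length metric, and $(\T,d_R)$ is neither geodesic nor CAT(0).
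\end{theorem}

On the once-punctured torus the obstruction can be read from the monodromy. Every pseudo-Anosov class is conjugate to $\pm\mathsf R^{a_1}\mathsf L^{a_2}\cdots\mathsf R^{a_{2k-1}}\mathsf L^{a_{2k}}$ with all $a_i\ge1$, where $\mathsf R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

\begin{cor}
There is a constant $a_*$ such that a pseudo-Anosov map of the once-punctured torus has no axis if some exponent $a_i$ exceeds $a_*$.
\end{cor}

\begin{proof}
By Minsky's pivot theorem (\cite{Minsky} Theorem 4.1), each exponent $a_i$ corresponds to a curve $\gamma$ for which $w_\gamma(N_\psi)$ is within a universal hyperbolic distance of $\pm a_i+\sqrt{-1}$. So $\im w_\gamma$ is bounded, while $|\re w_\gamma|\to\infty$ with $a_i$. For large $a_i$ this gives (\ref{eq:condition}) with $\kappa=2$.
\end{proof}

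\section{Random mapping classes}\label{sec:random}

Condition (\ref{eq:condition}) only asks for one suitable curve somewhere in $M_\psi$, and this makes it generic. In this section $S$ is any surface of finite type with $\dim\T>0$.

\begin{theorem}
Let $s_1,s_2,\dots$ be independent, identically distributed mapping classes, whose law has a support that generates the mapping class group as a semigroup. With probability tending to $1$ as $n\to\infty$, the product $g_n=s_1\cdots s_n$ is pseudo-Anosov, satisfies $\widehat\tau(g_n)>\tau(g_n)$, and has no axis.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the curve graph, with a base vertex $o$. It is Gromov hyperbolic, and the mapping classes that act loxodromically are the pseudo-Anosov ones \cite{MasurMinsky}. Its boundary $\partial\mathcal C$ is the space of ending laminations \cite{Klarreich}. Two distinct points of $\partial\mathcal C$ are the ending laminations of a doubly degenerate group, which depends continuously on them (\cite{LS} Section 6, and \cite{Minsky} when $\dim_{\mathbb C}\T=1$). Let $U\subset\partial\mathcal C\times\partial\mathcal C$ be the set of pairs whose group contains a curve satisfying (\ref{eq:condition}) with $\kappa=2$. This set is open and invariant under the mapping class group. It is not empty, by Corollary \ref{cor:examples}.

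Extend the sequence $s_i$ to $i\in\mathbb Z$. By \cite{MaherTiozzo} Theorem 1.1, the limits
\[
\xi^+=\lim_{n\to\infty} s_1\cdots s_n\,o,\qquad \xi^-=\lim_{n\to\infty} s_0^{-1}s_{-1}^{-1}\cdots s_{-n}^{-1}\,o
\]
exist almost surely in $\partial\mathcal C$. They are independent. By stationarity the support of each of their laws is invariant under the mapping class group. The action on $\partial\mathcal C$ is minimal, because the action on projective measured laminations is \cite{FLP}. So both laws have full support, and the event $(\xi^-,\xi^+)\in U$ has positive probability. Shifting the sequence replaces the pair by its image under $s_1^{-1}$, so the event is shift invariant. By ergodicity it has probability $1$.

Next, $(g_n^{-1}o,g_no)$ converges in law to $(\xi^-,\xi^+)$ in $(\mathcal C\cup\partial\mathcal C)^2$. To see this, put $k=\lfloor n/2\rfloor$. By convergence to the boundary, the Gromov product of $g_no$ and $s_1\cdots s_ko$ tends to infinity in probability. The same holds for $g_n^{-1}o$ and $s_n^{-1}\cdots s_{k+1}^{-1}o$. The two shorter products are independent, and their images of $o$ converge in law to $\xi^+$ and $\xi^-$.

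Finally, suppose that $f_i$ are isometries of a hyperbolic space and that $f_i^{-1}o$, $f_io$ converge to distinct boundary points. Then $d(o,f_io)\to\infty$ while the Gromov product of $f_i^{-1}o$ and $f_io$ stays bounded. By the local-to-global principle for quasi-geodesics, $f_i$ is loxodromic for large $i$ and its fixed points converge to the same two points. So $U$ has an open neighborhood $U'$ in $(\mathcal C\cup\partial\mathcal C)^2$ such that every $g$ with $(g^{-1}o,go)\in U'$ is pseudo-Anosov, with its pair of fixed points in $U$. Such a $g$ satisfies (\ref{eq:condition}). Since $U'$ is open and has full measure for the limit law, the probability that $(g_n^{-1}o,g_no)\in U'$ tends to $1$. We conclude by Theorems \ref{thm:main} and \ref{thm:punctured}.
\end{proof}

\end{document}
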